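\documentclass[10pt,a4paper]{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\usepackage[margin=3cm]{geometry}
\usepackage{hyperref}
\newtheorem{prop}{Proposition}[section]
\newtheorem{lemma}[prop]{Lemma}
\newtheorem*{theoremA}{Theorem A}
\newtheorem*{theoremB}{Theorem B}
\newtheorem*{theoremC}{Theorem C}
\theoremstyle{definition}
\newtheorem{definition}[prop]{Definition}
\theoremstyle{remark}
\newtheorem{rmq}[prop]{Remark}
\newtheorem{ex}[prop]{Example}
\DeclareMathOperator{\ord}{ord}
\newcommand{\C}{\mathbb C}
\newcommand{\Ocal}{\mathcal O}
\newcommand{\Ot}{\widetilde{\mathcal O}}
\newcommand{\Mcal}{\mathcal M}
\newcommand{\Jcal}{\mathcal J}
\newcommand{\Rcal}{\mathcal R}
\title{Hölder meromorphic functions and the space of secants}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}
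Bernard and Rangachev have shown that the sheaves of $\alpha$-Hölder meromorphic functions on a complex analytic variety are coherent, and that locally they change only at finitely many rational values of $\alpha$. We give a short proof which uses no blow-up, no integral closure of ideals and no valuations. The finiteness is read off from the symmetric functions of $f(x+sv)-f(x)$ on a branched covering, and the coherence is deduced from the finiteness by a rescaling. For an algebraic variety of degree $d$ the proof bounds the denominators of the exponents by $d^2$, which is optimal up to a constant factor. We also shorten the proofs of their theorems on Hölder homeomorphisms and on equisingularity of curves.
\end{abstract}

\tableofcontents

\section*{Introduction}
{\let\thefootnote\relax\footnotetext{\textit{2020 Mathematics Subject Classification.} 32S05, 32C20, 32S15.\\ \textit{Key words and phrases.} Hölder saturation, coherent sheaf, branched covering, equisingularity.}}

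On a reduced complex analytic variety $X$, a meromorphic function may be bounded, continuous or even Lipschitz without being holomorphic. These three classes of functions define the normalization, the seminormalization of Andreotti and Norguet \cite{AN}, and the Lipschitz saturation of Pham and Teissier \cite{PT}. Bernard and Rangachev \cite{BR} interpolate between the last two by Hölder conditions. Their main theorem says that the interpolating sheaves are coherent and finite in number. The purpose of this paper is to derive it from the basic local theory of analytic sets.

\textbf{Hölder meromorphic functions.} Write $\Mcal^c_X$ for the sheaf of continuous meromorphic functions. For real $\alpha\in(0,1]$, write $\Mcal^\alpha_X$ for the subsheaf of those which locally satisfy $|f(x)-f(y)|\le C\|x-y\|^\alpha$ in an embedding of $X$ in $\C^N$.

\begin{theoremA}
Let $X$ be a small enough representative of a reduced complex analytic germ, a compact complex analytic variety, or a complex algebraic variety. There are rational numbers $0=\alpha_0<\alpha_1<\dots<\alpha_l=1$ such that
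\[
\Mcal^\alpha_X=\Mcal^{\alpha_{i+1}}_X\quad\text{whenever }\alpha_i<\alpha\le\alpha_{i+1},
\qquad\text{and}\qquad \Mcal^{\alpha_1}_X=\Mcal^c_X .
\]
All these sheaves are coherent $\Ocal_X$-algebras. If $X$ is an algebraic subset of $\C^N$ or $\mathbb P^N$ whose irreducible components have degree at most $d$, one can take for the $\alpha_i$ the fractions in $[0,1]$ with denominator at most $d^2$.
\end{theoremA}

Apart from its last sentence, this is \cite[Theorem~A]{BR}. The proof given there expresses the Hölder condition as membership of $f\otimes1-1\otimes f$ in a rational power of the diagonal ideal. It then draws three results from the theory of Lejeune-Jalabert and Teissier \cite[\S\S4,\,7]{LT}: rational powers are characterized by inequalities, they are coherent, and they are computed by the Rees valuations on the normalized blow-up. For $\alpha=1$ this method goes back to \cite{PT}. A uniform Hölder exponent for continuous meromorphic functions had been obtained by Taflin \cite[\S2]{Ta}, using resolution of singularities.

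We use none of these results. Consider the function $Df=f(x+s^ev)-f(x)$ of the variables $(x,v,s)$. The Hölder condition compares $Df$ with a power of the single coordinate $s$. On a branched covering of degree $n$ the symmetric functions of $Df$ vanish to integer orders in $s$. Taking $e=1$, we find that only fractions with denominator at most $n$ matter. Next take $e=n!$. If $Df$ lies in the ideal $(s,v)^k$, then the choice $|s|=\|v\|$ shows that $f$ is $\frac{k}{e+1}$-Hölder, and the first step improves this to $\frac ke$. So $\Mcal_X^{k/e}$ is the kernel of $D$ modulo $(s,v)^k$. The zero set of this ideal is $X$ itself, and coherence follows at once.

Several ingredients are classical. For $e=1$ our space of triples $(x,v,s)$ is the deformation to the normal cone of the diagonal \cite[Chapter~5]{Fu}. Its algebra is the extended Rees algebra \cite{Re}, and the extraction of a root of its parameter appears in \cite[\S10.5]{SH}. Reading an exponent from a characteristic polynomial is P\l oski's method for \L ojasiewicz exponents; see \cite[\S3]{Pl}. The step that we have not met elsewhere is the truncation by $(s,v)^k$, which deduces coherence from finiteness.

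\textbf{Hölder homeomorphisms.} The paper \cite{BR} goes on to two theorems on curves, and we include short proofs of both. A homeomorphism is called bi-$\alpha$-Hölder when it and its inverse are $\alpha$-Hölder.

\begin{theoremB}[\cite{BR}]
\begin{enumerate}[label=\textup{(\roman*)},leftmargin=*]
\item Two reduced curve germs with equally many branches are bi-$\alpha$-Hölder homeomorphic for some rational $\alpha>0$.
\item So are two homeomorphic reduced projective curves, for the Fubini--Study metric.
\item If two reduced curve germs of multiplicity at most $M$ are bi-$\alpha$-Hölder homeomorphic and $\alpha^2>M/(M+1)$, their multiplicities are equal.
\end{enumerate}
\end{theoremB}

\textbf{Equisingularity.} The terms in the next statement are recalled in Section~\ref{SecFam}.

\begin{theoremC}[\cite{BR}]
Consider a centered flat family of reduced curve germs over a smooth base. Let $m_0,r_0,\delta_0,\mu_0$ be the multiplicity, number of branches, delta invariant and Milnor number of its special fiber, and let $\alpha\in(0,1]$.
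\begin{enumerate}[label=\textup{(\roman*)},leftmargin=*]
\item Suppose the family is $\alpha$-Hölder equisaturated. Then it is $\alpha$-Hölder equisingular, hence topologically equisingular with constant Milnor number. It is Whitney equisingular if $\alpha>\frac{m_0-r_0}{m_0-r_0+2}$, and Lipschitz equisaturated if $\alpha>\frac{\mu_0-m_0+2}{\mu_0-m_0+3}$. Lipschitz equisaturation in turn implies Hölder equisaturation for every exponent.
\item If $\alpha^2>m_0/(m_0+1)$, then $\alpha$-Hölder equisingularity implies Whitney equisingularity.
\item If $\alpha\le1/(2\delta_0+1)$, then topological equisingularity implies $\alpha$-Hölder equisaturation.
\end{enumerate}
\end{theoremC}

For Theorems~B and~C the underlying ideas are those of \cite{BR}. The saving comes from working directly with parametrizations. This makes both the computation of the saturations of curves \cite[\S3]{BR} and the generic specialization theorem \cite[\S5]{BR} unnecessary, and we do not reprove them.

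\textbf{Organization.} Section~\ref{SecA} contains the whole proof of Theorem~A. Section~\ref{SecCurves} gives three estimates on curves and proves Theorem~B. Section~\ref{SecFam} applies these estimates to families and proves Theorem~C.

\section{Finiteness and coherence}\label{SecA}

In this section we prove Theorem~A. We introduce the space of secants, show that Hölder exponents improve across certain gaps (Proposition~\ref{PropGap}), and deduce a linear criterion for the Hölder condition (Proposition~\ref{PropKer}). We rely on the following textbook facts; see \cite[Chapters~3, 7 and~8]{GR} and \cite[\S3]{Ch}.

\begin{enumerate}[label=\textup{(F\arabic*)},leftmargin=*]
\item\label{F1} On a reduced complex space $Z$, the holomorphic functions on $Z_{\rm reg}$ that are locally bounded on $Z$ are the locally bounded meromorphic functions. They form a coherent $\Ocal_Z$-module $\Ot_Z$ (Oka). By Riemann's extension theorem, it is enough to give such a function outside a nowhere dense analytic set.
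\item\label{F2} Let $Z$ be an analytic set of pure dimension $m$ and let $z\in Z$. There is a linear map $\varphi:Z\to\C^m$ such that $z$ is isolated in its fiber. Any holomorphic map $\varphi:Z\to\C^m$ with this property makes arbitrarily small neighborhoods of $z$ finite branched coverings of polydiscs. Such a covering is open, and no fiber has more points than its degree.
\item\label{F3} Coherence is preserved by kernels, cokernels and direct images under finite maps.
\end{enumerate}

Holomorphic maps are locally Lipschitz, and sums and products of bounded $\alpha$-Hölder functions are $\alpha$-Hölder. So $\Mcal^\alpha_X$ is independent of the local embeddings and is an $\Ocal_X$-subalgebra of $\Ot_X$. By density, a Hölder inequality need only be checked at regular points. The letter $C$ denotes a constant which may change from line to line.

\subsection{The space of secants}

Let $X$ be a closed analytic subset of an open set $\Omega\subset\C^N$, and let $e\ge1$ be an integer. In the open subset of $\C^N\times\C^N\times\C$ where $x$ and $x+s^ev$ lie in $\Omega$, consider the analytic set
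\[
\{(x,v,s)\mid x\in X,\ x+s^ev\in X\}.
\]
Let $S_e$ be the union of its irreducible components not contained in $\{s=0\}$. Putting $y=x+s^ev$ identifies the dense open subset $S_e\setminus\{s=0\}$ with $X\times X\times\C^*$. We identify $a\in X$ with the point $(a,0,0)$ of $S_e$, so that $X$ is the zero set of the ideal
\[
\Jcal=(s,v_1,\dots,v_N)\subset\Ocal_{S_e}.
\]
For $f\in\Ot_{X,a}$ put
\[
Df(x,v,s)=f(x+s^ev)-f(x).
\]
Near $a$ this function is holomorphic and bounded where $s\ne0$ and $x,y\in X_{\rm reg}$. Hence $Df\in\Ot_{S_e,a}$.

\begin{definition}
An integer $n\geq1$ is \emph{admissible} at $a\in X$ if, for every irreducible component $Z$ of $S_1$ through $a$, there is a linear map $\ell$ such that $\varphi=(\ell(x,v),s)$ makes a neighborhood of $a$ in $Z$ a branched covering of a polydisc, of degree at most $n$.
\end{definition}

\begin{lemma}\label{LemAdm}
Every $a\in X$ has a neighborhood on which one integer $n$ is admissible at all points. If $X\subset\C^N$ is algebraic with components of degree at most $d$, then $d^2$ is admissible everywhere.
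\end{lemma}

\begin{proof}
Finitely many components of $S_1$ contain $a$, and the others miss a neighborhood of $a$. If $Z\ni a$ has dimension $m+1$, then $Z\cap\{s=0\}$ has pure dimension $m$. Applied to this intersection, \ref{F2} gives $\ell$ with values in $\C^m$ such that $a$ is isolated in its fiber under $\varphi=(\ell,s)$. So $\varphi$ is a branched covering near $a$. By \ref{F2} again, it restricts to a covering of no larger degree around each nearby point.

In the algebraic case $Z$ is the closure of $X_i\times X_j\times\C^*$, for two components $X_i,X_j$ of $X$. On a general fiber of $\varphi$ the coordinate $s$ is a nonzero constant, so $v=(y-x)/s$ is linear in $(x,y)$. This fiber therefore consists of isolated points of the intersection of $X_i\times X_j$ with an affine subspace of $\C^{2N}$. By Bézout's inequality \cite[Example~12.3.1]{Fu} there are at most $\deg X_i\cdot\deg X_j\le d^2$ of them.
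\end{proof}

\subsection{Gaps between the exponents}

For $0\le\beta<1$, call $f\in\Ot_{X,a}$ \emph{little $\beta$-Hölder} if $|f(x)-f(y)|=o(\|x-y\|^\beta)$ as $\|x-y\|\to0$, uniformly for regular points $x,y$ near $a$. An $\alpha$-Hölder germ is little $\beta$-Hölder for every $\beta<\alpha$. A continuous germ is little $0$-Hölder, by uniform continuity.

\begin{prop}\label{PropGap}
Let $n$ be admissible at $a$. Let $0\le\beta<\gamma\le1$, and suppose that no fraction with denominator at most $n$ lies strictly between $\beta$ and $\gamma$. Then every little $\beta$-Hölder germ $f\in\Ot_{X,a}$ is $\gamma$-Hölder.
\end{prop}

\begin{proof}
Near $a$ on $S_1$ we have $\|y-x\|=\|sv\|\le|s|$, so $Df=o(|s|^\beta)$ uniformly as $s\to0$. Let $Z$ be a component of $S_1$ through $a$. Take a neighborhood of $a$ in $Z$ on which this estimate holds and on which $\varphi=(\ell,s)$ is a covering of degree $\nu\le n$ of a polydisc.

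Let $\sigma_1,\dots,\sigma_\nu$ be the elementary symmetric functions of the values of $Df$ on a general fiber. They are bounded and holomorphic outside a nowhere dense analytic set, so they extend holomorphically to the polydisc, on which $s$ is a coordinate. As $\sigma_j=o(|s|^{j\beta})$, the function $\sigma_j$ is divisible by $s^k$, where $k$ is the least integer greater than $j\beta$. Our hypothesis gives $k/j\ge\gamma$. Thus $|\sigma_j|\le C|s|^{j\gamma}$ near $\varphi(a)$, and the usual bound for the roots of a monic polynomial yields
\[
|Df|\le2\max_j|\sigma_j\circ\varphi|^{1/j}\le C|s|^\gamma .
\]

This holds on every $Z$. So for some $\varepsilon>0$ it holds on $S_1$ wherever $\|x-a\|$, $\|v\|$ and $|s|$ are at most $\varepsilon$. Given distinct regular points $x,y$ near $a$, take $s=\|y-x\|/\varepsilon$ and $v=(y-x)/s$. We obtain $|f(y)-f(x)|\le C\varepsilon^{-\gamma}\|y-x\|^\gamma$.
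\end{proof}

\subsection{The Hölder sheaves as kernels}

\begin{prop}\label{PropKer}
Let $n$ be admissible at $a$, let $e=n!$ and let $k\in\{1,\dots,e\}$. A germ $f\in\Ot_{X,a}$ is $\frac ke$-Hölder if and only if $Df\in\Jcal^k\Ot_{S_e,a}$.
\end{prop}

\begin{proof}
If $f$ is $\frac ke$-Hölder, then $|Df|\le C\|s^ev\|^{k/e}\le C|s|^k$ near $a$. So $Df/s^k\in\Ot_{S_e,a}$ by \ref{F1}.

Conversely, if $Df\in\Jcal^k\Ot_{S_e,a}$, then $|Df|\le C(|s|+\|v\|)^k$ near $a$. Given distinct regular points $x,y$ near $a$, take $s=\|y-x\|^{1/(e+1)}$ and $v=(y-x)/s^e$. Then $\|v\|=s$, and therefore
\[
|f(y)-f(x)|\le C\|y-x\|^{k/(e+1)}.
\]
Since $k\le e$, we have $\frac k{e+1}>\frac{k-1}e$. Every fraction with denominator at most $n$ is a multiple of $\frac1e$, so Proposition~\ref{PropGap} applies with $\beta=\frac{k-1}e$ and $\gamma=\frac ke$.
\end{proof}

\begin{proof}[Proof of Theorem~A]
In each of the three cases, Lemma~\ref{LemAdm} covers $X$ by finitely many embedded open sets on which a single $n$ is admissible at all points. Under the degree hypothesis we may take $n=d^2$. Let $0=\alpha_0<\dots<\alpha_l=1$ be the fractions with denominator at most $n$. Proposition~\ref{PropGap}, with $\beta=\alpha_i$ and $\gamma=\alpha_{i+1}$, gives $\Mcal_X^\alpha\subseteq\Mcal_X^{\alpha_{i+1}}$ for $\alpha_i<\alpha\le\alpha_{i+1}$. For $i=0$ it also gives $\Mcal^c_X\subseteq\Mcal^{\alpha_1}_X$. The opposite inclusions are obvious.

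Each of these sheaves is thus $\Mcal_X^{k/e}$, with $e=n!$ and $1\le k\le e$. On each of our open sets, Proposition~\ref{PropKer} says that
\begin{equation}\label{EqKer}
\Mcal_X^{k/e}=\ker\Big(\Ot_X\xrightarrow{\ D\ }\Ot_{S_e}/\Jcal^k\Ot_{S_e}\Big).
\end{equation}
By \ref{F1} the target is a coherent sheaf on the complex subspace defined by $\Jcal^k$. The projection $(x,v,s)\mapsto x$ from this subspace to $X$ is a homeomorphism, hence finite, so it makes the target a coherent $\Ocal_X$-module. For $h\in\Ocal_X$ we have
\[
D(hf)=h(x)\,Df+f(x+s^ev)\,Dh\qquad\text{and}\qquad Dh\in s^e\Ocal_{S_e}\subseteq\Jcal^k .
\]
So the map in \eqref{EqKer} is $\Ocal_X$-linear, and its kernel is coherent by \ref{F3}.
\end{proof}

\begin{rmq}
For algebraic $X$ one may prefer rational functions and the Zariski topology. If $X$ is affine, then $S_e$ and the normalizations of $X$ and $S_e$ are algebraic. The map in \eqref{EqKer} is then the analytification of a map of finite $\C[X]$-modules, given by the same formula. Analytic local rings are faithfully flat over algebraic ones \cite{GAGA}. Hence the algebraic kernel is the sheaf of locally $\frac ke$-Hölder rational functions, and Theorem~A holds in this sense too.
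\end{rmq}

\begin{ex}
The bound $d^2$ has the right order. Let $b\ge3$ be odd. The curve $(y-x^b)^2=y^b$ has degree $d=2b$ and multiplicity $2$ at the origin. It is normalized there by $x=t^2$, $y=t^{2b}+t^{b^2}z(t)$, where $z$ solves $z^2=(1+t^{b^2-2b}z)^b$ with $z(0)=1$. The points with parameters $\pm t$ are at distance $O(|t|^{b^2})$. So the continuous meromorphic function $t$ is not $\alpha$-Hölder for any $\alpha>4/d^2$.
\end{ex}

\section{Hölder functions and homeomorphisms on curves}\label{SecCurves}

In this section we prove Theorem~B and the estimates needed for Theorem~C. Each estimate comes from comparing the points of a curve that lie over one value of a transverse coordinate.

\textbf{Setup.} Let $(\Gamma,0)\subset\C^N$ be a reduced curve germ with branches $\Gamma_1,\dots,\Gamma_r$ of multiplicities $m_1,\dots,m_r$. Put $m=\sum m_i$, $\delta=\dim\Ot_{\Gamma,0}/\Ocal_{\Gamma,0}$ and $\mu=2\delta-r+1$. Note that $m_i\le m-r+1$. Choose a linear form $x$ vanishing on no tangent line of $\Gamma$. Normalize $\Gamma_i$ by $\varphi_i(t)=t^{m_i}w_i(t)$, with $w_i(0)\ne0$ and $x(\varphi_i(t))=t^{m_i}$. Then
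\begin{equation}\label{EqRoot}
\varphi_i(\xi t)-\varphi_i(t)=O(t^{m_i+1})\qquad\text{if }\xi^{m_i}=1 .
\end{equation}
Over a small disc not containing $x=0$, the curve is the disjoint union of $m$ graphs $P_a(x)=\varphi_i(x^{1/m_i})$, its \emph{sheets}. They satisfy $|x|/C\le\|P_a(x)\|\le C|x|$ and $\|P_a'(x)\|\le C$, with $C$ independent of the disc.

A germ $f\in\Ot_{\Gamma,0}$ is a tuple of series $f_i=f\circ\varphi_i\in\C\{t\}$. It is continuous exactly when their constant terms agree. Let $t_i$ be the germ equal to $t$ on $\Gamma_i$ and to $0$ on the other branches. Then $\tau=(t_1,\dots,t_r)$ is a homeomorphism from $\Gamma$ onto the germ $A_r$ of the union of the coordinate axes of $\C^r$. Its inverse $\sum\varphi_i(t_i)$ is holomorphic, hence Lipschitz.

\subsection{Functions with a large exponent}

The two bounds below are those of \cite[\S3]{BR}. We adapt the root of unity argument and the counts used there so that they apply directly to a single function.

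\begin{lemma}\label{LemOrd}
If $\alpha>\frac{m-r}{m-r+2}$, $f\in\Mcal^\alpha_{\Gamma,0}$ and $f(0)=0$, then $\ord f_i\ge m_i$ for all $i$.
\end{lemma}

\begin{proof}
Suppose $0<p=\ord f_i<m_i$, and let $\xi$ be a primitive $m_i$-th root of unity. Then $f_i(\xi t)-f_i(t)$ has order $p$. By \eqref{EqRoot} we get $\alpha\le\frac p{m_i+1}\le\frac{m_i-1}{m_i+1}\le\frac{m-r}{m-r+2}$, a contradiction.
\end{proof}

\begin{prop}\label{PropLip}
Let $\kappa=\mu-m+3$. If $\alpha>1-1/\kappa$, every $f\in\Mcal^\alpha_{\Gamma,0}$ is Lipschitz.
\end{prop}

\begin{proof}
View the sheets as Puiseux series in $x$. For $a\ne b$ put
\[
c_{ab}=\ord_x(P_a-P_b)\ge1,\qquad d_{ab}=\ord_x\big(f(P_a)-f(P_b)\big)\ge\alpha c_{ab}.
\]
We claim that $d_{ab}\ge c_{ab}$ always. Call a pair \emph{bad} if this fails. If bad pairs exist, we shall find one, and an index $i$, such that $m_id_{ab}$ and $\lambda=m_ic_{ab}$ are integers and $\lambda\le\kappa$. This gives the contradiction $\alpha\le1-1/\lambda\le1-1/\kappa$.

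Observe first that holomorphic germs $g$ satisfy $m-1$ independent linear conditions: the $g_j(0)$ agree, and $g_j$ has no terms of degree $1,\dots,m_j-1$. In particular $\delta\ge m-1$.

Suppose a bad pair lies on a single branch, say $P_a=\varphi_i(t)$ and $P_b=\varphi_i(\xi t)$. The integrality is then clear. For holomorphic $g$ we have $g_i(\xi t)-g_i(t)=O(t^\lambda)$, so $g_i$ has no term $t^k$ with $m_i<k<\lambda$ and $\xi^k\ne1$. There are at least $(\lambda-m_i-1)/2$ such $k$, because $\xi^{m_i}=1$ and no two consecutive powers of $\xi$ equal $1$. Hence $\delta\ge m-1+(\lambda-m_i-1)/2$, that is,
\[
\lambda\le2\delta-2m+m_i+3\le2\delta-m-r+4=\kappa .
\]

Suppose now that every bad pair lies on two different branches, and pick one. The exponent $c_{ab}$ occurs in $P_a$ or $P_b$, say in $P_a$, a sheet of $\Gamma_i$. Then $\lambda$ is an integer. Turning $m_i$ times around $x=0$ fixes $P_a$ and takes $P_b$ to a sheet $P_{b'}$ on the branch of $P_b$, with $c_{ab'}=c_{ab}$. If $m_id_{ab}$ were not an integer, these turns would change the leading coefficient of $f(P_a)-f(P_b)$. We would get $d_{bb'}=d_{ab}<c_{ab}\le c_{bb'}$, a bad pair on a single branch. So $m_id_{ab}$ is an integer. A nonzero linear combination $g$ of $t_i,\dots,t_i^{\lambda-1}$ is continuous, but it is not holomorphic since $\ord_x(g(P_a)-g(P_b))<c_{ab}$. Continuous germs have codimension $r-1$ in $\Ot_{\Gamma,0}$, so $\lambda-1\le\delta-r+1$. With $\delta\ge m-1$ this gives $\lambda\le\kappa$, and the claim is proved.

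If $f(P_a)-f(0)$ had order less than $1$, one turn around $x=0$ would change its leading term and produce a bad pair. So the derivatives of the $f(P_a)$ are bounded. Given $z,z'\in\Gamma\setminus\{0\}$ near $0$, join $x(z)$ to $x(z')$ by a path avoiding $0$, of length at most $2|x(z)-x(z')|$. Its lift starting at $z$ ends at a point $z''$ with
\[
\|z-z''\|+|f(z)-f(z'')|\le C\|z-z'\| .
\]
Since $x(z'')=x(z')$, the claim gives $|f(z'')-f(z')|\le C\|z''-z'\|$. So $f$ is Lipschitz.
\end{proof}

\subsection{Homeomorphisms}

The next lemma is the only case of the cluster argument of \cite[\S4]{BR} that we need.

\begin{lemma}\label{LemCluster}
Let $H:(B,0)\to(B',0)$ be a bi-$\alpha$-Hölder homeomorphism between branches of multiplicities $n$ and $n'$. If $\alpha^2>n/(n+1)$, then $n'\ge n$.
\end{lemma}

\begin{proof}
Write $\Delta(x_0)$ for the disc of center $x_0$ and radius $|x_0|/2$. By \eqref{EqRoot}, the $n$ points of $B$ over $x_0=t^n$ have mutual distances $O(|t|^{n+1})$. Their images have mutual distances $O(|t|^{\alpha(n+1)})$ and norms at least $|t|^{n/\alpha}/C$. As $\alpha(n+1)>n/\alpha$, for small $t$ the images all lie over one disc $\Delta(x_0')$ in the transverse coordinate of $B'$.

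If $n'<n$, two images lie on the same sheet, so they are joined in $B'$ by a path of length $O(|t|^{\alpha(n+1)})$. The preimage of this path has diameter $O(|t|^{\alpha^2(n+1)})=o(|x_0|)$, so it stays over $\Delta(x_0)$. But it joins two different sheets, which is impossible.
\end{proof}

\begin{proof}[Proof of Theorem~B]
(i) By Theorem~A the maps $\tau$ and $\tau'$ of the two germs are $\alpha$-Hölder for some rational $\alpha>0$. Their inverses are Lipschitz, so $\tau'^{-1}\circ\tau$ is bi-$\alpha$-Hölder.

(ii) A homeomorphism matches local branches, as these correspond to the components of small punctured neighborhoods. It therefore lifts to a homeomorphism of the normalizations. Homeomorphic closed surfaces are diffeomorphic, and the diffeomorphisms of a connected surface act transitively on ordered tuples of distinct points. So some diffeomorphism agrees with the lift over the finitely many points having several branches. It descends to a homeomorphism $H$ of the curves.

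Read through the maps $\tau$ at a point and at its image, $H$ is a self-map of $A_r$ taking axes diffeomorphically to axes. Such a map is bi-Lipschitz, the axes being orthogonal. As in (i), $H$ and $H^{-1}$ are locally $\alpha$-Hölder, with $\alpha$ independent of the point by Theorem~A. By compactness they are $\alpha$-Hölder.

(iii) Apply Lemma~\ref{LemCluster} to each pair of corresponding branches, in both directions.
\end{proof}

\section{Equisingularity of families of curves}\label{SecFam}

In this section we recall the definitions of \cite{BR} and deduce Theorem~C from the estimates of Section~\ref{SecCurves}.

\textbf{Family setup.} Let $Y=(\C^k,0)$. A \emph{centered family} is a reduced equidimensional germ $X\subset\C^N\times Y$, flat over $Y$, whose fibers $X_y$ are reduced curves with singular locus $\{0\}$. It is \emph{topologically equisingular} if there is a homeomorphism of germs $X\to X_0\times Y$ over $Y$, and \emph{$\alpha$-Hölder equisingular} if there is a bi-$\alpha$-Hölder one. It is \emph{Whitney equisingular} if $(X_{\rm reg},\{0\}\times Y)$ satisfies Whitney's condition (b) at the origin.

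Let $\Rcal^\alpha$ be the ring of continuous meromorphic germs $h$ on $X$ such that
\[
|h(z,y)-h(z',y)|\le C\|z-z'\|^\alpha,
\]
with $C$ independent of $y$. This is the local ring of the relative saturation of \cite[\S5.1]{BR}, in its metric description. The family is \emph{$\alpha$-Hölder equisaturated} if the germ with local ring $\Rcal^\alpha$ is isomorphic over $Y$ to $F\times Y$ for a curve germ $F$. For $\alpha=1$ one says \emph{Lipschitz equisaturated}.

We use one classical fact, which is also an input of \cite[\S6]{BR}.
\begin{enumerate}[label=\textup{(F4)},leftmargin=*]
\item\label{F4} In a topologically equisingular centered family, $\mu$, $\delta$ and $r$ are constant. The normalization of $X$ is given by $r_0$ maps $(t,y)\mapsto(\psi_i(t,y),y)$ with $\psi_i(0,y)=0$, and these restrict to the normalization of every fiber.
\end{enumerate}
For $k=1$ this is \cite[Theorem~5.2.2]{BG}. For general $k$, apply that theorem at every point near $0$ of every line through $0$ in $Y$. This gives the constancy. By \cite[Theorem~5.6]{CL}, constancy of $\delta$ implies that the normalization of $X$ is smooth over $Y$ and normalizes the fibers. By the case of lines, each of its $r_0$ components has exactly one point over $(0,y)$, which we take as the origin of $t$.

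\begin{lemma}\label{LemWhitney}
Suppose a centered family $X$ is the union of the images of finitely many holomorphic germs $(t,y)\mapsto(t^{m_i}w_i(t,y),y)$ with $m_i\geq1$ and $w_i(0,0)\ne0$. Then it is Whitney equisingular.
\end{lemma}

\begin{proof}
We may take the sequence of regular points in the image of one map. Its $t$-derivative divided by $m_it^{m_i-1}$ tends to $(w_i(0,0),0)$, and its $y$-derivatives tend to a basis of $\{0\}\times\C^k$. So the tangent spaces tend to $\C w_i(0,0)\times\C^k$. The secants to points of $\{0\}\times Y$ lie in $\C w_i(t,y)\times\C^k$, which has the same limit.
\end{proof}

\begin{proof}[Proof of Theorem~C]
Let $m_i$ be the multiplicities of the branches of $X_0$.

(i) Equisaturation gives a bimeromorphic holomorphic homeomorphism $q:F\times Y\to X$, $q(u,y)=(q_y(u),y)$, which identifies $\Rcal^\alpha$ with $\Ocal_{F\times Y,0}$. In particular $F$ and $X_0$ have the same normalization. The coordinates of $F$ lie in $\Rcal^\alpha$, so
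\begin{equation}\label{EqQ}
\|u-u'\|\le C\|q_y(u)-q_y(u')\|^\alpha .
\end{equation}

\emph{Hölder equisingularity.} As $q$ is Lipschitz and preserves $y$,
\[
\|q_y(u)-q_y(u')\|\le\|q_y(u)-q_{y'}(u')\|+C\|y-y'\|\le C\|q(u,y)-q(u',y')\| .
\]
By \eqref{EqQ}, $q^{-1}$ is $\alpha$-Hölder. Hence $(q_0\times\mathrm{id})\circ q^{-1}$ is a bi-$\alpha$-Hölder trivialization, and $\mu$ is constant by \ref{F4}.

\emph{Whitney equisingularity.} Let $\alpha>\frac{m_0-r_0}{m_0-r_0+2}$, and let $\nu_i(t)$ normalize the $i$-th branch of $F$. Lemma~\ref{LemOrd}, applied to the components of $q_0^{-1}$, gives $\nu_i(t)=O(t^{m_i})$. Therefore
\[
q_y(\nu_i(t))=q_y(0)+t^{m_i}w_i(t,y),
\]
and $w_i(0,0)\ne0$ because $q_0\circ\nu_i$ has order $m_i$. So $X_y$ has multiplicity $m_0\ge2$ at $q_y(0)$. This forces $q_y(0)=0$, and Lemma~\ref{LemWhitney} applies.

\emph{Lipschitz equisaturation.} Let $\alpha>\frac{\mu_0-m_0+2}{\mu_0-m_0+3}$. By Proposition~\ref{PropLip}, $q_0^{-1}$ is Lipschitz. The map $q_y-q_0$ has Lipschitz constant $O(\|y\|)$, so \eqref{EqQ} holds with exponent $1$ for small $y$. Hence $\Rcal^\alpha=\Ocal_{F\times Y,0}\subseteq\Rcal^1\subseteq\Rcal^\alpha$.

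\emph{The converse.} Suppose the family is Lipschitz equisaturated, and let $\beta\in(0,1]$. The corresponding map $q$ is bi-Lipschitz, so to compute $\Rcal^\beta$ we may assume $X=F\times Y$. Let $G$ be the curve germ with local ring $\Mcal^\beta_{F,0}$. Clearly $\Ocal_{G\times Y,0}\subseteq\Rcal^\beta$. Let $b_1,\dots,b_p$ represent a basis of $\Ot_{F,0}/\Mcal^\beta_{F,0}$. For large $c$ we have
\[
t_i^c\,\C\{t_i,y\}=\sum_{c\le j<2c}t_i^j\,\C\{t_i^c,y\}\subseteq\Ocal_{F\times Y,0}.
\]
By Taylor expansion in $t$, any $h\in\Rcal^\beta$ is therefore congruent modulo $\Ocal_{G\times Y,0}$ to a sum $\sum a_j(y)b_j$. For each small $y$ this sum is $\beta$-Hölder on $F$, so all $a_j$ vanish. Thus $\Rcal^\beta=\Ocal_{G\times Y,0}$.

(ii) Let $z_y\in X_y$ be the point sent to $(0,y)$ by the trivialization. Lemma~\ref{LemCluster}, applied to each branch of $X_0$, shows that $X_y$ has multiplicity at least $m_0\ge2$ at $z_y$. So $z_y=0$, and the maps of \ref{F4} satisfy $\sum_i\ord_t\psi_i(t,y)\ge m_0$. For small $y$ the $i$-th order is at most $m_i$, hence equal to $m_i$. Lemma~\ref{LemWhitney} applies.

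(iii) Use the maps of \ref{F4} to define continuous meromorphic functions $t_1,\dots,t_{r_0}$ on $X$, as in Section~\ref{SecCurves}. Put $c=2\delta_0$. The conductor of a reduced curve germ has colength at most $2\delta$ in the normalization \cite[IV.11]{Se}, so $t_i^c$ and $t_i^{c+1}$ are holomorphic on every fiber. The sheaf $\Ot_X/\Ocal_X$ is supported on $\{0\}\times Y$, so it is a coherent $\Ocal_Y$-module. Its fibers $\Ot_{X_y,0}/\Ocal_{X_y,0}$ have constant dimension, so it is locally free. A section that vanishes in every fiber is then zero. Hence $t_i^c$ and $t_i^{c+1}$ are holomorphic on $X$, and in particular Lipschitz.

For complex numbers with $|b|\le|a|\le1$ we have
\[
2^{-c}|a-b|^{c+1}\le|a^c(a-b)|\le|a^{c+1}-b^{c+1}|+|a^c-b^c| .
\]
So each $t_i$ is $\frac1{c+1}$-Hölder. A continuous meromorphic germ $h$ has pullbacks $h_i(t,y)$ with a common value $h_0(y)$ at $t=0$. Thus $h=h_0(y)+\sum_i\big(h_i(t_i,y)-h_0(y)\big)$ is a holomorphic function of $t_1,\dots,t_{r_0}$ and $y$. It follows that $\Rcal^\alpha=\Ocal_{A_{r_0}\times Y,0}$ for all $\alpha\le\frac1{c+1}$.
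\end{proof}

\begin{thebibliography}{99}
\bibitem{AN} A. Andreotti and F. Norguet, \emph{La convexité holomorphe dans l'espace analytique des cycles d'une variété algébrique}, Ann. Scuola Norm. Sup. Pisa (3) \textbf{21} (1967), 31--82.
\bibitem{BR} F. Bernard and A. Rangachev, \emph{Hölder continuity of meromorphic functions and equisingularity}, arXiv:2611.27974 (2026).
\bibitem{BG} R.-O. Buchweitz and G.-M. Greuel, \emph{The Milnor number and deformations of complex curve singularities}, Invent. Math. \textbf{58} (1980), 241--281.
\bibitem{CL} H.-J. Chiang-Hsieh and J. Lipman, \emph{A numerical criterion for simultaneous normalization}, Duke Math. J. \textbf{133} (2006), 347--390.
\bibitem{Ch} E. M. Chirka, \emph{Complex Analytic Sets}, Kluwer, 1989.
\bibitem{Fu} W. Fulton, \emph{Intersection Theory}, 2nd ed., Springer, 1998.
\bibitem{GR} H. Grauert and R. Remmert, \emph{Coherent Analytic Sheaves}, Springer, 1984.
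\bibitem{LT} M. Lejeune-Jalabert and B. Teissier, \emph{Clôture intégrale des idéaux et équisingularité}, Ann. Fac. Sci. Toulouse Math. (6) \textbf{17} (2008), 781--859.
\bibitem{PT} F. Pham and B. Teissier, \emph{Lipschitz fractions of a complex analytic algebra and Zariski saturation} (1969), English translation, arXiv:2006.10982.
\bibitem{Pl} A. P\l oski, \emph{Semicontinuity of the \L ojasiewicz exponent}, arXiv:1102.4730.
\bibitem{Re} D. Rees, \emph{Valuations associated with ideals (II)}, J. London Math. Soc. \textbf{31} (1956), 221--228.
\bibitem{GAGA} J.-P. Serre, \emph{Géométrie algébrique et géométrie analytique}, Ann. Inst. Fourier \textbf{6} (1956), 1--42.
\bibitem{Se} J.-P. Serre, \emph{Groupes algébriques et corps de classes}, Hermann, 1959.
\bibitem{SH} I. Swanson and C. Huneke, \emph{Integral Closure of Ideals, Rings, and Modules}, Cambridge University Press, 2006.
\bibitem{Ta} J. Taflin, \emph{Equidistribution speed towards the Green current for endomorphisms of $\mathbb P^k$}, arXiv:1011.0641.
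\end{thebibliography}
\end{document}
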